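# A short proof of the Hájek–Russo theorem on smooth approximation of norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hájek and Russo proved that, in a Banach space with a Schauder basis and a $C^k$-smooth norm, every equivalent norm has $C^k$-smooth approximations whose precision improves arbitrarily fast on the tails of the basis. We give a short proof, based on the observation that a smooth norm can be inserted between any two norms $p<q$. We also prove the case of the Hájek–Talponen approximation theorem that the original proof quotes. Combined with the full Hájek–Talponen theorem, our argument extends the result to Markushevich bases, answering a question of Hájek and Russo.

## 1. Introduction

Throughout, $(X,\|\cdot\|)$ is a real Banach space and $k\in\{1,2,\dots,\infty\}$ is fixed. A *norm* on $X$ always means an equivalent norm. It is *smooth* if it is of class $C^k$, in the Fréchet sense, on $X\setminus\{0\}$. The given norm $\|\cdot\|$ is not assumed to be smooth.

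**Theorem 1.** *Suppose that $X$ has a Schauder basis $(e_i)_{i\ge1}$ and admits a smooth norm. Put $X^N=\overline{\operatorname{span}}\{e_i:i>N\}$. For every sequence $(\varepsilon_N)_{N\ge0}$ of positive numbers there is a smooth norm $r$ on $X$ such that*
$$
\|x\|\le r(x)\le(1+\varepsilon_N)\|x\|\qquad(N\ge0,\ x\in X^N).
$$

**Previous results.** Hájek and Russo [HR, Theorem 1.1] proved this with the two-sided estimate $\bigl|r(x)-\|x\|\bigr|\le\varepsilon_N\|x\|$, solving Problem 170 of [GMZ]. Their theorem refines the following density property:

> **(D)** For every norm $p$ on $X$ and every $\varepsilon>0$ there is a smooth norm $u$ with $p\le u\le(1+\varepsilon)p$.

Building on work of Deville, Fonf and Hájek [DFH1, DFH2], Hájek and Talponen [HT] proved (D) for every separable space that admits a smooth norm. Bible and Smith [BS] proved it for $c_0(\Gamma)$, with $k=\infty$.

The proof of Theorem 1 in [HR] is the only earlier one we know of. It starts with a geometric lemma that deforms the unit ball by different amounts in the head and tail directions. The deformation is iterated infinitely often, with the basis constant changing at each step, and the resulting norms are rescaled by infinite products. They are then smoothed by quoting (D), and glued by means of a Minkowski functional and the implicit function theorem.

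**What is new.**

1. We deduce Theorem 1 from (D) in about a page (Sections 2 and 3). The deformation, iteration and rescaling are replaced by the convex combinations $(1-\frac1n)p+\frac1nq$ of two explicit norms. The gluing is an explicit average, with no Minkowski functional or implicit function. These two sections replace the whole proof in [HR].
2. We prove (D) for spaces with a basis in half a page (Section 4), using the same gluing lemma. Our proof of Theorem 1 therefore relies only on textbook facts, and uses no result of [HR] or [HT].
3. The deduction from (D) works for any decreasing sequence of closed subspaces with trivial intersection. This answers the question on Markushevich bases at the end of [HR] (Section 5).

## 2. Smoothing a supremum

Building smooth norms from locally finitely many pieces is a standard idea; see [DFH2, HT, HR, Q]. We implement it with a multiplicative version of the classical regularized maximum [De, Lemma I.5.18]. Smooth maxima were used to glue convex functions in [A].

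**Lemma 2.** *Let $(u_n)_{n\ge1}$ be smooth norms, all bounded by a fixed multiple of $\|\cdot\|$, such that*
$$
\limsup_n u_n(x)<\sup_n u_n(x)\qquad\text{for every }x\ne0. \tag{1}
$$
*If $\eta_n>0$ and $\eta_n\to0$, then there is a smooth norm $r$ with*
$$
\sup_n u_n\le r\le\sup_n\,(1+\eta_n)u_n .
$$

*Proof.* Let $t_1,t_2,\dots$ be independent random variables, where $t_n$ takes values in $[1,1+\eta_n]$ and has a density $\rho_n\in C^\infty(\mathbb R)$. Define
$$
r(x)=\mathbb E\,\sup_n t_nu_n(x).
$$
This is an average of norms that satisfy the required bounds, so it is a norm that satisfies them. It remains to check smoothness.

Fix $x\neq0$. By (1) and $\eta_n\to0$, there is $m$ such that
$$
\sup_{n>m}\,(1+\eta_n)u_n(x)<\max_{n\le m}u_n(x).
$$
Both sides are norms, hence continuous, so the inequality persists on a neighbourhood of $x$. There the indices $n>m$ never contribute to $\sup_n t_nu_n$. Thus $r=M(u_1,\dots,u_m)$ near $x$, where for $s\in(0,\infty)^m$
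$$
M(s)=\mathbb E\,\max_{n\le m}t_ns_n
=\int_{\mathbb R^m}\Bigl(\max_{n\le m}w_n\Bigr)\prod_{n=1}^m\frac{\rho_n(w_n/s_n)}{s_n}\,dw .
$$
The $\rho_n$ are $C^\infty$ and compactly supported, so differentiation under the integral sign shows that $M$ is $C^\infty$. Hence $r$ is $C^k$ near $x$. ∎

## 3. Inserting a smooth norm between two norms

**Proposition 3.** *Assume (D). If $p,q$ are norms with $p(x)<q(x)$ for every $x\ne0$, then there is a smooth norm $r$ with $p\le r\le q$.*

The gap $q-p$ need not be bounded away from $0$ on the unit sphere. The idea is that, at each fixed point, a gain of order $1/n$ eventually beats an approximation error of order $1/n^2$.

*Proof.* Put $q_n=(1-\frac1n)p+\frac1nq$ and $\eta_n=n^{-2}$. Each $q_n$ is a norm, and $q_n\le q$. By (D) there are smooth norms $u_n$ with
$$
(1+\eta_n)^{-2}q_n\le u_n\le(1+\eta_n)^{-1}q_n .
$$
For each fixed $x\ne0$,
$$
u_n(x)=p(x)+\frac{q(x)-p(x)}{n}+O(n^{-2}).
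$$
So $u_n(x)\to p(x)$, while $u_n(x)>p(x)$ for large $n$. Hence (1) holds, and Lemma 2 gives a smooth norm $r$ with
$$
p\le\sup_nu_n\le r\le\sup_n\,(1+\eta_n)u_n\le q. \qquad ∎
$$

**Proof of Theorem 1.** Property (D) holds by Proposition 4 below. Replacing $\varepsilon_N$ by $\min_{n\le N}\varepsilon_n$, we may assume that $(\varepsilon_N)$ is non-increasing. Consider the norm
$$
q(x)=\|x\|+\sup_{n\ge0}\varepsilon_n\operatorname{dist}(x,X^n).
$$
The subspaces $X^n$ are closed and have trivial intersection, so $q(x)>\|x\|$ for $x\ne0$. By Proposition 3 there is a smooth norm $r$ with $\|\cdot\|\le r\le q$.

If $x\in X^N$, the terms of the supremum with $n\le N$ vanish, and the others are at most $\varepsilon_N\|x\|$. Hence $r(x)\le q(x)\le(1+\varepsilon_N)\|x\|$. ∎

## 4. Density of smooth norms

The next proposition is a special case of the theorem of [HT]. A reader willing to quote that theorem, as [HR] does, can skip this section.

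As in [DFH1, HT], we dominate every functional in the dual ball by one of countably many functions of the form "a functional plus a small smooth norm". We select these functions directly, without the shrinking Markushevich basis, transfinite induction and smooth quotient norms used in [HT].

**Proposition 4.** *If $X$ has a Schauder basis and admits a smooth norm, then (D) holds.*

*Proof.* The hypotheses are unchanged by renorming, so it suffices to approximate $\|\cdot\|$. Let $|\cdot|$ be a smooth norm, scaled so that $|\cdot|\ge\|\cdot\|$.

We recall the classical fact that $X^*$ is separable. Indeed, the derivative of $|\cdot|$ maps the separable set $X\setminus\{0\}$ continuously onto the set of norm-attaining functionals in the unit sphere of $(X,|\cdot|)^*$. By the Bishop–Phelps theorem [BP], this set is dense in that sphere.

Let $P_j$, $j\ge1$, be the basis projections, and put
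$$
T_j=I-\tfrac{j}{j+1}P_j,\qquad\text{so that}\qquad T_j^{-1}=I+jP_j .
$$
Then $T_jx\to0$ for every $x$, and there is a constant $C$ with $|T_jx|\le C\|x\|$ for all $j$ and $x$. Fix $\varepsilon>0$ and define the smooth norms
$$
v_j(x)=2\varepsilon\,|T_jx| .
$$

By separability, the dual unit ball $B_{X^*}$ is a union of nonempty sets $A_1,A_2,\dots$ of diameter at most $\varepsilon$. Since $P_j^*$ has finite rank, $P_j^*(A_j)$ is totally bounded. So there is a finite set $G_j\subset A_j$ such that for each $f\in A_j$ some $g\in G_j$ satisfies $\|P_j^*(f-g)\|\le\varepsilon/j$. For such $f$ and $g$, writing $h=f-g$, we get
$$
f(x)-g(x)=(h+jP_j^*h)(T_jx)\le2\varepsilon\|T_jx\|\le v_j(x)\qquad(x\in X). \tag{2}
$$

For $j\ge1$ and $g\in G_j$, the function
$$
u_{j,g}=v_j+\sqrt{g^2+v_j^2}
$$
is a smooth norm, and
$$
g(x)+v_j(x)<u_{j,g}(x)\le\|x\|+2v_j(x)\le(1+4C\varepsilon)\|x\|\qquad(x\ne0). \tag{3}
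$$
Enumerate the pairs $(j,g)$, and let $(u_n)$ be the resulting sequence of norms.

Fix $x\ne0$. Each $G_j$ is finite and $v_j(x)\to0$, so (3) gives $\limsup_nu_n(x)\le\|x\|$. On the other hand, choose $f\in B_{X^*}$ with $f(x)=\|x\|$, then $j$ with $f\in A_j$, and then $g\in G_j$ satisfying (2). By (2) and (3),
$$
\|x\|\le g(x)+v_j(x)<u_{j,g}(x).
$$
Thus (1) holds. Lemma 2, with $\eta_n=\varepsilon/n$, gives a smooth norm $r$ with
$$
\|\cdot\|\le r\le(1+\varepsilon)(1+4C\varepsilon)\|\cdot\| .
$$
Since $C$ does not depend on $\varepsilon$, this proves (D). ∎

The proof of Theorem 1 is now complete.

## 5. Markushevich bases

Apart from (D), the argument in Section 3 used only that the subspaces $X^N$ are closed, decrease, and have trivial intersection. It therefore proves the following, word for word.

**Theorem 5.** *Suppose that $X$ satisfies (D), and let $Y_0\supset Y_1\supset\cdots$ be closed subspaces with $\bigcap_NY_N=\{0\}$. For every sequence $(\varepsilon_N)_{N\ge0}$ of positive numbers there is a smooth norm $r$ on $X$ such that*
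$$
\|x\|\le r(x)\le(1+\varepsilon_N)\|x\|\qquad(N\ge0,\ x\in Y_N).
$$

Hájek and Russo asked whether the Schauder basis in Theorem 1 can be replaced by a Markushevich basis. This is a biorthogonal system $(e_i,e_i^*)_{i\ge1}$ in $X\times X^*$ such that the $e_i$ span a dense subspace and the $e_i^*$ separate points.

**Corollary 6.** *Theorem 1 holds for every Markushevich basis $(e_i,e_i^*)_{i\ge1}$.*

*Proof.* The space is separable and admits a smooth norm, so it satisfies (D) by [HT]. The functionals $e_1^*,\dots,e_N^*$ vanish on $Y_N=\overline{\operatorname{span}}\{e_i:i>N\}$, so $\bigcap_NY_N=\{0\}$. Apply Theorem 5. ∎

By [BS], Theorem 5 also applies to $c_0(\Gamma)$ for every set $\Gamma$, with $k=\infty$.
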